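# Baryon–meson sum rules for $\Lambda_b\to\Lambda\ell^+\ell^-$ with arbitrary leptoquark couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that scalar leptoquark couplings can be eliminated from the predictions for $\Lambda_b\to\Lambda\ell^+\ell^-$, $\ell=e,\mu$. At each $q^2$, the rate, the longitudinal fraction and the lepton forward–backward asymmetry are expressed through $B\to K^{(*)}\ell^+\ell^-$ observables, with coefficients fixed by local form factors. The relations allow any number of leptoquarks with arbitrary complex couplings, the photon pole, and any hadron-independent long-distance amplitude. The hadron-dependent remainder is given exactly, and its effect on the rate is bounded sharply. Without this remainder, meson data give $d{\cal B}/dq^2=(5.8\pm0.4_{\rm exp}\pm0.6_{\rm FF})\times10^{-8}\,{\rm GeV}^{-2}$ for $15<q^2<20\,{\rm GeV}^2$, in agreement with measurement. The lepton universality ratio $R_\Lambda$ becomes a weighted mean of four mesonic ratios.

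## I. INTRODUCTION

Decays mediated by $b\to s\ell^+\ell^-$ are loop suppressed in the standard model (SM) and are therefore sensitive to heavy new particles. Several measured $B$ meson rates and angular observables differ from their SM predictions. It is not settled whether this reflects new physics or charm loops. The decay $\Lambda_b\to\Lambda\ell^+\ell^-$ tests the same transition in a different hadronic environment.

Sahoo and Mohanta [1] studied this decay with the scalar leptoquarks $(3,2,7/6)$ and $(3,2,1/6)$. They took one multiplet at a time, constrained its couplings by $B_s\to\ell^+\ell^-$, and modelled the charm resonances. They found dimuon rates up to 30% above the SM, values of $R_\Lambda$ down to 0.67, and a stable zero of the forward–backward asymmetry. Later analyses connect the baryon and meson modes through fits of Wilson coefficients [2].

A sum rule makes this connection without a fit. Such relations are known for $b\to c\tau\nu$ [3]. Kitahara, Mohapatra and Sasaki [4] recently derived an exact one for $b\to s\nu\bar\nu$, whose rates depend on only two combinations of couplings. Their argument does not cover charged leptons, where the photon pole and non-local amplitudes enter. Iguro [5] notes that such contributions must be taken into account, and refers to an approximate $b\to s\mu^+\mu^-$ relation in work that we have not seen.

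Other ingredients are also known:

- Under heavy-quark form factor relations, baryon and meson observables at low recoil share short-distance factors [6].
- At leading order, the $\Lambda_b$ and $B\to K^*$ asymmetries have the same zero [7].
- General parametrizations of universality ratios were given in Ref. [8].
- The dependence of the effective $C_9$ on meson mode and helicity was tested in Ref. [9].

In this paper we pair each of the four baryon amplitudes with one meson amplitude. The two members of a pair differ by a term that contains no semileptonic Wilson coefficient. This gives sum rules for the whole distribution in $q^2$ and the lepton angle, with an exact remainder and without any form factor relation.

Section II defines the amplitudes and Section III the leptoquark contributions. The sum rules are derived in Section IV and evaluated in Section V. Section VI treats lepton non-universality, and Section VII concludes.

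## II. THEORETICAL FRAMEWORK

The effective Hamiltonian is

$$
{\cal H}_{\rm eff}=-\frac{4G_F}{\sqrt2}V_{tb}V_{ts}^*\sum_{i=7,9,10}\left(C_iO_i+C_i'O_i'\right)+{\cal H}_{\rm had}, \tag{1}
$$

with

$$
O_7=\frac{e\,m_b}{16\pi^2}\bar s\sigma_{\mu\nu}P_Rb\,F^{\mu\nu},\qquad
O_{9(10)}=\frac{\alpha}{4\pi}(\bar s\gamma^\mu P_Lb)\,\bar\ell\gamma_\mu(\gamma_5)\ell .
$$

Primes denote the opposite quark chirality, and ${\cal H}_{\rm had}$ contains the four-quark and chromomagnetic operators. We work at lowest order in QED, neglect the lepton mass, and treat the $K^*$ as narrow.

For each lepton chirality, $\Lambda_b\to\Lambda\ell^+\ell^-$ has four transversity amplitudes, $\lambda=\perp\!0,\ \perp\!1,\ \parallel\!1,\ \parallel\!0$ [6]. Here $\perp$ and $\parallel$ refer to the vector and axial quark currents, and 0 and 1 to the modulus of the dilepton helicity. The modes $B\to K$ and $B\to K^*$ together also have four amplitudes, with the same labels. We denote the meson partner of each baryon amplitude by $M$, as in Table I.

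**Table I.** The paired amplitudes, in the conventions of Refs. [6, 10–12]. In each entry $m_i$ and $m_f$ are the masses of the initial and final hadron, $m_\pm=m_i\pm m_f$, and $s_\pm=m_\pm^2-q^2$.

| $\lambda$ | $W_{\Lambda\lambda}$ | $\kappa_{\Lambda\lambda}$ | partner $M$ | $W_{M\lambda}$ | $\kappa_{M\lambda}$ |
|---|---|---|---|---|---|
| $\perp\!0$ | $s_-m_+^2f_+^2$ | $\dfrac{q^2h_+}{m_+f_+}$ | $K$ | $s_+s_-(f_+^K)^2$ | $\dfrac{q^2f_T^K}{m_+f_+^K}$ |
| $\perp\!1$ | $2q^2s_-f_\perp^2$ | $\dfrac{m_+h_\perp}{f_\perp}$ | $K^*_\perp$ | $\dfrac{2q^2s_+s_-V^2}{m_+^2}$ | $\dfrac{m_+T_1}{V}$ |
| $\parallel\!1$ | $2q^2s_+g_\perp^2$ | $\dfrac{m_-\tilde h_\perp}{g_\perp}$ | $K^*_\parallel$ | $2q^2m_+^2A_1^2$ | $\dfrac{m_-T_2}{A_1}$ |
| $\parallel\!0$ | $s_+m_-^2g_+^2$ | $\dfrac{q^2\tilde h_+}{m_-g_+}$ | $K^*_0$ | $64m_i^2m_f^2A_{12}^2$ | $\dfrac{q^2T_{23}}{2m_+A_{12}}$ |

Let $C_{i\lambda}=C_i+C_i'$ for the $\perp$ labels and $C_{i\lambda}=C_i-C_i'$ for the $\parallel$ labels. Up to overall signs, the standard amplitudes [6, 12] for $H=\Lambda,M$ are

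$$
A^{L,R}_{H\lambda}=\sqrt{n_{H\lambda}/2}\,\left(v_{H\lambda}\mp c_\lambda\right), \tag{2}
$$

$$
c_\lambda=C_{10\lambda},\qquad
v_{H\lambda}=C_{9\lambda}+\frac{2m_b}{q^2}\kappa_{H\lambda}C_{7\lambda}+y_{H\lambda}(q^2), \tag{3}
$$

$$
n_{H\lambda}=\frac{\tau_HG_F^2\alpha^2|V_{tb}V_{ts}^*|^2}{1536\,\pi^5m_i^3}\sqrt{s_+s_-}\;W_{H\lambda}. \tag{4}
$$

The complex function $y_{H\lambda}$ is the matrix element of ${\cal H}_{\rm had}$ with the electromagnetic current, divided by the local form factor. The leptons are then produced by a photon, so $y_{H\lambda}$ enters only $v_{H\lambda}$ and is independent of lepton flavour.

The partial differential branching fractions and the forward–backward difference are

$$
b_{H\lambda}=n_{H\lambda}\,\rho_{H\lambda},\qquad \rho_{H\lambda}=|v_{H\lambda}|^2+|c_\lambda|^2, \tag{5}
$$

$$
x_H=-\tfrac32\sqrt{n_{H\perp1}n_{H\parallel1}}\;{\rm Re}\left(v_{H\perp1}c^*_{\parallel1}+c_{\perp1}v^*_{H\parallel1}\right). \tag{6}
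$$

They determine the double differential distribution,

$$
\frac{d^2{\cal B}_\Lambda}{dq^2\,d\cos\theta}=\tfrac38(1+\cos^2\theta)(b_{\Lambda\perp1}+b_{\Lambda\parallel1})+\tfrac34\sin^2\theta\,(b_{\Lambda\perp0}+b_{\Lambda\parallel0})+x_\Lambda\cos\theta . \tag{7}
$$

For all $b$-quark decays we take $\theta$ to be the angle of the $\ell^-$, in the dilepton frame, to the dilepton flight direction. The LHCb convention for $\Lambda_b$ gives the asymmetry the opposite sign.

All the mesonic quantities are measured. The term $b_{M\perp0}$ is the $B\to K$ spectrum. With $b_{K^*}=d{\cal B}(B\to K^*\ell^+\ell^-)/dq^2$ and the usual angular observables, the others are

$$
b_{M\perp1,\,M\parallel1}=\left(\frac{1-F_L}{2}\pm S_3\right)b_{K^*},\qquad b_{M\parallel0}=F_L\,b_{K^*},\qquad x_M=A_{FB}\,b_{K^*}. \tag{8}
$$

Finally, we split the non-local term as

$$
y_{H\lambda}=Y_{9\lambda}(q^2)+\frac{2m_b}{q^2}\kappa_{H\lambda}Y_{7\lambda}(q^2)+\tilde y_{H\lambda}(q^2). \tag{9}
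$$

The arbitrary functions $Y_{9\lambda}$ and $Y_{7\lambda}$ collect every contribution that multiplies a local quark current. These include:

- the leading terms of the operator product expansions at low and large recoil [13, 14], to any order in $\alpha_s$;
- the factorizable charmonium resonances [15];
- the whole resonance model of Ref. [1].

The rest, $\tilde y_{H\lambda}$, contains spectator effects, soft-gluon corrections and hadron-dependent resonance couplings. Equation (9) defines $\tilde y$ and is not an approximation.

## III. NEW PHYSICS CONTRIBUTION DUE TO SCALAR LEPTOQUARK EXCHANGE

Four types of scalar leptoquark contribute at tree level [16]. Two are the doublets $R_2=(3,2,7/6)$ and $\tilde R_2=(3,2,1/6)$ of Ref. [1]. The others are $S_3=(\bar3,3,1/3)$ and $\tilde S_1=(\bar3,1,4/3)$. For each lepton flavour they give

$$
\begin{aligned}
C_9^{\rm NP}&=\delta_{R_2}+\delta_{S_3}, & C_{10}^{\rm NP}&=\delta_{R_2}-\delta_{S_3},\\
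C_9'&=\delta_{\tilde S_1}+\delta_{\tilde R_2}, & C_{10}'&=\delta_{\tilde S_1}-\delta_{\tilde R_2}.
\end{aligned} \tag{10}
$$

Each $\delta$ is a sum, over the multiplets of that type, of a product of two Yukawa couplings divided by the squared mass. Thus $C_9^{(\prime)}$ and $C_{10}^{(\prime)}$ are four free complex numbers for each flavour.

Leptoquark loops also shift $C_7^{(\prime)}$. Lepton loops, such as the one induced by $b\to s\tau^+\tau^-$, contribute to $Y_{9\lambda}$. Both effects are covered by Eqs. (3) and (9). We omit scalar and tensor operators, which arise at tree level only through mixing between different multiplets.

No constraint on the couplings (10), from $B_s\to\ell^+\ell^-$ or from $B_s$ mixing, is needed in the derivation. The results apply equally to any other source of the operators in Eq. (1).

## IV. BARYON–MESON SUM RULES

### A. Differential relations

By Eqs. (3) and (9), at any $q^2$ accessible to all three decays,

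$$
v_{\Lambda\lambda}=v_{M\lambda}+\eta_\lambda, \tag{11}
$$

$$
\eta_\lambda=\frac{2m_b}{q^2}\left(\kappa_{\Lambda\lambda}-\kappa_{M\lambda}\right)\left(C_{7\lambda}+Y_{7\lambda}\right)+\tilde y_{\Lambda\lambda}-\tilde y_{M\lambda}. \tag{12}
$$

The coefficient $c_\lambda$ is common to the pair. The tree-level couplings (10) and the function $Y_{9\lambda}$ have cancelled from $\eta_\lambda$. The photon term survives only through a difference of two form factor ratios.

Define $r_\lambda=n_{\Lambda\lambda}/n_{M\lambda}$, which depends only on masses, lifetimes and local form factors. Inserting Eq. (11) into Eqs. (5) and (6) gives

$$
b_{\Lambda\lambda}=r_\lambda\,b_{M\lambda}+n_{\Lambda\lambda}\left[2\,{\rm Re}(\eta_\lambda^*v_{M\lambda})+|\eta_\lambda|^2\right], \tag{13}
$$

$$
x_\Lambda=\sqrt{r_{\perp1}r_{\parallel1}}\;x_M-\tfrac32\sqrt{n_{\Lambda\perp1}n_{\Lambda\parallel1}}\;{\rm Re}\left(\eta_{\perp1}c^*_{\parallel1}+c_{\perp1}\eta^*_{\parallel1}\right). \tag{14}
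$$

For $\eta_\lambda=0$ we obtain our main result,

$$
\boxed{\;\frac{d{\cal B}_\Lambda}{dq^2}=\sum_\lambda r_\lambda\,b_{M\lambda},\qquad x_\Lambda=\sqrt{r_{\perp1}r_{\parallel1}}\;x_M\;} \tag{15}
$$

Since Eq. (13) holds term by term, the meson data then fix the entire distribution (7). The relations hold separately for $b$ and $\bar b$ decays, and hence for CP averages and CP differences. The zeros of the two forward–backward asymmetries coincide for all leptoquark couplings, however far these couplings move them.

The coefficients in the rate sum rule are unique whenever $v_{M\perp0}\ne v_{M\perp1}$ and $v_{M\parallel0}\neq v_{M\parallel1}$, as is generically ensured by the photon term. To see this, suppose that $\sum_\lambda a_\lambda\rho_{M\lambda}$ vanishes for all couplings.

The $\perp$ and $\parallel$ couplings vary independently. The coefficient of $|C_{10}+C_{10}'|^2$ gives $a_{\perp0}=-a_{\perp1}$. The term linear in $C_9+C_9'$ then gives $a_{\perp0}(v_{M\perp0}-v_{M\perp1})=0$, so both coefficients vanish. The same argument applies to the $\parallel$ pair.

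An exact linear relation that uses only the unpolarized $K$ and $K^*$ rates would therefore require $r_{\perp1}=r_{\parallel1}=r_{\parallel0}$. Appendix B shows that this is not the case.

### B. Bound on the remainder

Integrate over any range of $q^2$ common to the three decays, and define

$$
S=\sum_\lambda\int r_\lambda b_{M\lambda},\qquad
S_A=\sum_\lambda\int n_{\Lambda\lambda}|c_\lambda|^2,\qquad
E^2=\sum_\lambda\int n_{\Lambda\lambda}|\eta_\lambda|^2 . \tag{16}
$$

Here $S$ is the sum rule prediction. Experimentally it is an efficiency-corrected meson yield with known event weights.

In the norm $\|u\|^2=\sum_\lambda\int n_{\Lambda\lambda}|u_\lambda|^2$ we have

$$
S=\|v_M\|^2+S_A,\qquad {\cal B}_\Lambda=\|v_M+\eta\|^2+S_A,\qquad E=\|\eta\| .
$$

We apply the triangle inequality first to $v_M$ and then to the pair $(v_M,c)$. This gives

$$
\left|\sqrt{{\cal B}_\Lambda-S_A}-\sqrt{S-S_A}\right|\le E,\qquad
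\left|\sqrt{{\cal B}_\Lambda}-\sqrt S\right|\le E . \tag{17}
$$

For any couplings, the first inequality is saturated by $\eta=t\,v_M$ with real $t\ge-1$. The second contains no Wilson coefficient explicitly. It is saturated if in addition $c_\lambda=0$, which Eq. (10) allows. Neither bound can therefore be improved.

The Cauchy–Schwarz inequality applied to Eq. (14) gives the corresponding bound for the asymmetry,

$$
\left|\int x_\Lambda-\int\sqrt{r_{\perp1}r_{\parallel1}}\;x_M\right|\le\tfrac32E\sqrt{S_A}\le\tfrac32E\sqrt S . \tag{18}
$$

Equation (17) can also be read in reverse. A measured difference between ${\cal B}_\Lambda$ and $S$ is a lower bound on the hadron-dependent amplitude $E$. No choice of the couplings (10) can imitate it.

### C. Finite bins

Published meson data carry no event weights. Let $I$ be a baryon bin and $J$ a meson bin inside the baryon phase space. Put $N_{\Lambda\lambda}=\int_In_{\Lambda\lambda}$ and $N_{M\lambda}=\int_Jn_{M\lambda}$. The binned prediction is

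$$
S_{\rm bin}=\sum_\lambda\frac{N_{\Lambda\lambda}}{N_{M\lambda}}\int_Jb_{M\lambda}. \tag{19}
$$

The asymmetry is treated in the same way, with the weight $\sqrt{n_{H\perp1}n_{H\parallel1}}$.

Let $p_\lambda=n_{\Lambda\lambda}/N_{\Lambda\lambda}$ on $I$ and $p'_\lambda=n_{M\lambda}/N_{M\lambda}$ on $J$, each vanishing elsewhere. Define ${\cal B}'=\sum_\lambda N_{\Lambda\lambda}\int p'_\lambda\rho_{\Lambda\lambda}$. The proof of Eq. (17) applies to ${\cal B}'$ and $S_{\rm bin}$, with the weight $N_{\Lambda\lambda}p'_\lambda$ in the norm.

Since $\int(p_\lambda-p'_\lambda)=0$, we may subtract from $\rho_{\Lambda\lambda}$ the midpoint of its range on $I\cup J$. It follows that

$$
|{\cal B}_\Lambda-{\cal B}'|\le\sum_\lambda N_{\Lambda\lambda}\,d_\lambda\left(\max\rho_{\Lambda\lambda}-\min\rho_{\Lambda\lambda}\right),\qquad d_\lambda=\tfrac12\int|p_\lambda-p'_\lambda| . \tag{20}
$$

This additional error disappears if the meson events are weighted as in Eq. (16).

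### D. Observables that are not fixed

The $\Lambda$ polarization carries information that the sum rules do not determine. Set $\eta=0$, and write $A_\perp$ and $A_\parallel$ for the two transverse baryon amplitudes at one $q^2$.

By Eq. (11), the transverse $K^*$ data fix

$$
U_{\perp,\parallel}=|A^L_{\perp,\parallel}|^2+|A^R_{\perp,\parallel}|^2,\qquad Z=A_\perp^LA_\parallel^{L*}-A_\perp^{R*}A_\parallel^R .
$$

The real and imaginary parts of $Z$ come from $A_{FB}$ and the angular coefficient $J_9$. The baryonic coefficients $K_{2cc}$ and $K_{2c}$ of Ref. [6] measure

$$
P={\rm Re}\left(A_\perp^LA_\parallel^{L*}+A_\perp^RA_\parallel^{R*}\right),\qquad
D=|A_\perp^L|^2+|A_\parallel^L|^2-|A_\perp^R|^2-|A_\parallel^R|^2 .
$$

Following Ref. [17], introduce the doublets $u=(A_\perp^L,-A_\perp^{R*})$ and $w=(A_\parallel^L,A_\parallel^{R*})$. The couplings (10) can give them any values. Fixing $u^\dagger u=U_\perp$, $w^\dagger w=U_\parallel$ and $w^\dagger u=Z$ leaves exactly a common $U(2)$ rotation.

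The observables $P$ and $D$ are the third components of

$$
\vec p={\rm Re}(w^\dagger\vec\sigma u),\qquad \vec d=u^\dagger\vec\sigma u+w^\dagger\vec\sigma w .
$$

The $U(2)$ rotation turns these two vectors rigidly, so $(P,D)$ fills the ellipse defined by their Gram matrix. We evaluate that matrix with the identity

$$
(a^\dagger\vec\sigma b)\cdot(c^\dagger\vec\sigma d)=2(a^\dagger d)(c^\dagger b)-(a^\dagger b)(c^\dagger d).
$$

The exact allowed region is the set on which

$$
\begin{pmatrix}
U_\perp U_\parallel-({\rm Im}Z)^2-P^2 & (U_\perp+U_\parallel){\rm Re}Z-PD\\
(U_\perp+U_\parallel){\rm Re}Z-PD & (U_\perp-U_\parallel)^2+4|Z|^2-D^2
\end{pmatrix} \tag{21}
$$

is positive semidefinite.

## V. NUMERICAL ANALYSIS

We consider low recoil, where lattice form factors are available for all three transitions. The inputs are listed in Appendix A. The integrals were evaluated by hand from the values in Appendix B.

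We first examine the calculable part of $\eta_\lambda$. Table II shows that $\kappa$ varies by up to a factor of two between different labels, while the two members of each pair agree to about 10% or better.

**Table II.** The ratios $\kappa_{\Lambda\lambda}$ and $\kappa_{M\lambda}$ in GeV, for central form factors.

| $q^2$ (GeV$^2$) | $\perp\!0$ | $\perp\!1$ | $\parallel\!1$ | $\parallel\!0$ |
|---|---|---|---|---|
| 15 | 2.74, 2.56 | 5.10, 5.10 | 4.72, 4.52 | 3.44, 3.32 |
| 17 | 3.05, 2.89 | 5.08, 5.08 | 4.55, 4.53 | 3.78, 3.89 |
| 19 | 3.35, 3.23 | 5.05, 5.06 | 4.39, 4.54 | 4.10, 4.54 |

For $m_b=4.18$ GeV and $|C_{7\lambda}+Y_{7\lambda}|\le0.4$, the first term of Eq. (12) is below 0.08. The data quoted below give $S/\sum_\lambda N_{\Lambda\lambda}\simeq24$. By Eq. (17), this term changes the rate by at most about 3%.

For $J=[15,19]\,{\rm GeV}^2$, let ${\cal B}_K$ be the $B^+\to K^+$ branching fraction and ${\cal B}_{\perp,\parallel,0}$ the three partial $B^0\to K^{*0}$ branching fractions. Let $X=\int x$. Equation (19) becomes

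$$
\begin{aligned}
{\cal B}_\Lambda[15,19]&=0.55\,{\cal B}_K+1.61\,{\cal B}_\perp+1.14\,{\cal B}_\parallel+1.13\,{\cal B}_0, & X_\Lambda&=1.38\,X_{K^*},\\
{\cal B}_\Lambda[15,20]&=0.58\,{\cal B}_K+1.72\,{\cal B}_\perp+1.40\,{\cal B}_\parallel+1.34\,{\cal B}_0, & X_\Lambda&=1.55\,X_{K^*}.
\end{aligned} \tag{22}
$$

For the dimuon modes in this bin, LHCb data [18] give

$$
{\cal B}_K=(67\pm4)\times10^{-9},\qquad {\cal B}_{K^*}=(174\pm14)\times10^{-9},
$$

$$
F_L=0.345\pm0.021,\qquad S_3=-0.189\pm0.031,\qquad A_{FB}=0.353\pm0.022 .
$$

The resulting predictions are shown in Table III. The measured $\Lambda_b$ rate there is the value $1.18\times10^{-7}\,{\rm GeV}^{-2}$ of Ref. [19]. We have rescaled it from the original normalization ${\cal B}(\Lambda_b\to J/\psi\Lambda)=6.3\times10^{-4}$ to the more recent $(3.34\pm0.31)\times10^{-4}$ [20].

**Table III.** Predictions for $\Lambda_b\to\Lambda\mu^+\mu^-$ with $\eta=0$, valid for arbitrary leptoquark couplings. The errors on the predictions come from the meson data only.

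| Observable | Sum rule, $[15,19]$ | Sum rule, $[15,20]$ | LHCb, $[15,20]$ [19, 21] |
|---|---|---|---|
| $d{\cal B}/dq^2$ ($10^{-8}\,{\rm GeV}^{-2}$) | $6.2\pm0.4$ | $5.8\pm0.4$ | $6.3\pm0.8$ |
| $F_L$ | $0.42\pm0.02$ | $0.42\pm0.02$ | $0.38\pm0.08$ |
| $A_{FB}$ | $0.34\pm0.02$ | $0.33\pm0.02$ | $0.39\pm0.04$ |

Three further uncertainties apply.

1. **Form factors.** Assigning 6% to the baryonic integrals and 10% to the $K^*$ integrals gives about 11% on the rate. This is an estimate, since we have not propagated the covariance matrices.
2. **Binning.** The weighted mean of $d_\lambda$ is about 0.1 for $[15,19]$ and 0.2 for $[15,20]$. If $\rho_{\Lambda\lambda}$ varies by half its mean across the bin, Eq. (20) limits the error to about 5% and 10%, respectively.
3. **Hadron dependence.** Each 0.1 in the root-mean-square value of $\eta_\lambda$ changes the rate by at most about 4%. The power corrections estimated in Ref. [13] are small, but non-factorizable resonance effects may be locally large [22]. We have no first-principles bound on $\tilde y$.

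All three predictions agree with the measurements. The predicted rate is about a quarter below the SM value, $(7.56\pm0.70)\times10^{-8}\,{\rm GeV}^{-2}$ [10]. An enhancement at low recoil, of the kind allowed in Ref. [1], would therefore need a sizeable $\eta$, whatever the leptoquark couplings are.

In units of $C_9$, the present comparison gives

$$
\frac{\sqrt{{\cal B}_\Lambda}-\sqrt{S_{\rm bin}}}{\sqrt{\sum_\lambda N_{\Lambda\lambda}}}=0.2\pm0.4,
$$

where the error includes the data and the form factors. There is thus no evidence yet for a hadron-dependent amplitude.

## VI. LEPTON FLAVOUR NON-UNIVERSALITY

The function $\eta_\lambda$ is the same for electrons and muons. We integrate Eq. (13) for each flavour and subtract. The quadratic terms cancel, leaving

$$
{\cal B}_\Lambda^e-{\cal B}_\Lambda^\mu=S^e-S^\mu+2\,{\rm Re}\sum_\lambda\left(C^e_{9\lambda}-C^\mu_{9\lambda}\right)\int n_{\Lambda\lambda}\,\eta_\lambda^* . \tag{23}
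$$

The last term is bounded by $2E\,\|C_9^e-C_9^\mu\|$. It vanishes for arbitrary non-local amplitudes if the non-universality lies only in $C_{10}^{(\prime)}$.

Otherwise it is a product of hadron dependence and non-universality. For $|\eta_\lambda|\le0.3$ and $|C^e_{9\lambda}-C^\mu_{9\lambda}|\le1$, it is at most 2.5% of the low-recoil rate.

Let $S^\ell_\lambda$ be the four terms of $S^\ell$, and let $R_\lambda=S_\lambda^\mu/S_\lambda^e$ be the weighted mesonic universality ratios. For $\eta=0$, the ratio $R_\Lambda={\cal B}^\mu_\Lambda/{\cal B}^e_\Lambda$ obeys

$$
\frac1{R_\Lambda}=\sum_\lambda\frac{w_\lambda}{R_\lambda},\qquad w_\lambda=\frac{S^\mu_\lambda}{S^\mu}. \tag{24}
$$

In the bin $[15,19]\,{\rm GeV}^2$, the weights of $(K,K^*_\perp,K^*_\parallel,K^*_0)$ are $(0.15,\,0.16,\,0.42,\,0.27)$. They are positive and sum to one, so

$$
\min_\lambda R_\lambda\le R_\Lambda\le\max_\lambda R_\lambda . \tag{25}
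$$

In a narrow bin this inequality needs no form factors. A value $R_\Lambda\simeq0.7$, as allowed in Ref. [1], thus requires a deficit at least as large in a mesonic ratio at the same $q^2$.

## VII. CONCLUSION

We have derived baryon–meson sum rules for $\Lambda_b\to\Lambda\ell^+\ell^-$ that replace a scan over leptoquark couplings by measured meson observables. They determine the rate, the longitudinal fraction, the forward–backward asymmetry and $R_\Lambda$. They allow arbitrary complex vector and axial couplings and any hadron-independent charm loop.

The remainder is given exactly by Eqs. (13), (14) and (23), and its effect on the rate is bounded sharply by Eq. (17). Its dipole part is small at low recoil. Its non-factorizable part is not calculated here, but the sum rules give a way to detect it that no choice of these couplings can mimic.

Present data satisfy the relations. Weighted meson yields would remove the binning error and sharpen the test. The modes with $\tau$ leptons, and scalar and tensor operators, are outside the scope of this work.

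## APPENDIX A: FORM FACTORS

We use

$$
z=\frac{\sqrt{t_+-q^2}-\sqrt{t_+-t_0}}{\sqrt{t_+-q^2}+\sqrt{t_+-t_0}} .
$$

Each expression below is divided by $1-q^2/m_{\rm pole}^2$. Masses are in GeV, and $t_+$ and $t_0$ in GeV$^2$.

For $\Lambda_b\to\Lambda$ [10], the form is $a_0+a_1z$, with $t_+=33.33$ and $t_0=20.285$.

| | $f_+$ | $f_\perp$ | $h_+$ | $h_\perp$ | $g_+$ | $g_\perp$ | $\tilde h_+$ | $\tilde h_\perp$ |
|---|---|---|---|---|---|---|---|---|
| $a_0$ | 0.4221 | 0.5182 | 0.4960 | 0.3876 | 0.3563 | 0.3563 | 0.3403 | 0.3403 |
| $-a_1$ | 1.1386 | 1.3495 | 1.1275 | 0.9623 | 1.0612 | 1.1357 | 0.7697 | 0.8008 |
| $m_{\rm pole}$ | 5.416 | 5.416 | 5.416 | 5.416 | 5.750 | 5.750 | 5.750 | 5.750 |

For $B\to K$ [11], the form is $1.304\,[a_0+a_1(z-z^3/3)+a_2(z^2+2z^3/3)]$, with $t_+=33.33$, $t_0=0$ and $m_{\rm pole}=5.416$. The coefficients $(a_0,a_1,a_2)$ are $(0.2545,-0.71,0.32)$ for $f_+^K$ and $(0.255,-0.66,0.36)$ for $f_T^K$.

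For $B\to K^*$ we take the combined lattice and sum rule fit of Ref. [12]. The form is $\sum_ka_k[z-z(0)]^k$, with $t_+=38.13$ and $t_0=11.28$.

| | $V$ | $T_1$ | $A_1$ | $A_{12}$ | $T_2$ | $T_{23}$ |
|---|---|---|---|---|---|---|
| $a_0$ | 0.376 | 0.312 | 0.297 | 0.265 | 0.312 | 0.667 |
| $a_1$ | −1.166 | −1.009 | 0.392 | 0.534 | 0.497 | 1.318 |
| $a_2$ | 2.424 | 1.527 | 1.189 | 0.483 | 1.614 | 3.823 |
| $m_{\rm pole}$ | 5.415 | 5.415 | 5.829 | 5.829 | 5.829 | 5.829 |

## APPENDIX B: THE FUNCTIONS $n_{H\lambda}$

The inputs $(m_i,m_f,\tau_H)$, in GeV and ps, are:

- $(5.6196,\,1.1157,\,1.471)$ for $\Lambda_b\to\Lambda$;
- $(5.2793,\,0.4937,\,1.638)$ for $B^+\to K^+$;
- $(5.2797,\,0.8956,\,1.517)$ for $B^0\to K^{*0}$.

We set $\alpha=1/133$ and $|V_{tb}V_{ts}^*|=0.041$. Both cancel in the sum rules.

The table gives $n_{H\lambda}$ in units of $10^{-9}\,{\rm GeV}^{-2}$ and its integrals in units of $10^{-9}$. We use Simpson's rule, with the three-eighths rule on $[17,20]$ for the last column.

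| $q^2$ (GeV$^2$) | 15 | 16 | 17 | 18 | 19 | 20 | $\int_{15}^{19}$ | $\int_{15}^{20}$ |
|---|---|---|---|---|---|---|---|---|
| $\Lambda,\perp\!0$ | 0.467 | 0.426 | 0.362 | 0.269 | 0.148 | 0.021 | 1.373 | 1.457 |
| $\Lambda,\perp\!1$ | 0.475 | 0.460 | 0.414 | 0.325 | 0.188 | 0.027 | 1.543 | 1.652 |
| $\Lambda,\parallel\!1$ | 0.905 | 1.043 | 1.170 | 1.253 | 1.213 | 0.742 | 4.547 | 5.573 |
| $\Lambda,\parallel\!0$ | 0.642 | 0.686 | 0.718 | 0.720 | 0.654 | 0.377 | 2.786 | 3.325 |
| $K$ | 0.771 | 0.708 | 0.635 | 0.550 | 0.452 | | 2.509 | |
| $K^*_\perp$ | 0.428 | 0.353 | 0.252 | 0.129 | 0.013 | | 0.958 | |
| $K^*_\parallel$ | 1.109 | 1.119 | 1.076 | 0.929 | 0.462 | | 3.972 | |
| $K^*_0$ | 0.828 | 0.754 | 0.655 | 0.510 | 0.229 | | 2.474 | |

The integrals of $\sqrt{n_{H\perp1}n_{H\parallel1}}$ are 2.615 and 2.943 for the two baryon bins, and 1.902 for the $K^*$.

As a check, the SM-like values $|v|\simeq3.8$ and $|c|\simeq4.2$ give $7.7\times10^{-8}\,{\rm GeV}^{-2}$ for the baryon rate in $[15,20]\,{\rm GeV}^2$. This agrees with Ref. [10].
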